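\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{\bf\large A NECESSARY AND SUFFICIENT CONDITION FOR MODERATE DEVIATIONS IN POISSON APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the right tail of a count of dependent rare events is asymptotic to the Poisson tail. For any sum of non-negative integer valued local statistics of independent random variables, we bound the relative error in terms of the size distribution of a single cluster. The constants are explicit. There is no restriction on the cardinality of the neighbourhoods, no monotonicity assumption and no moment condition beyond a finite mean. When second neighbourhoods have negligible mean, the same quantity is, up to an absolute constant, a lower bound for the relative error in tail probabilities and tail means. This gives a criterion of Lindeberg--Feller type. We apply the results to independent summands and runs, and we locate, with the sharp constant, the level at which Poisson approximation breaks down in the birthday problem and for cliques in sparse random graphs.
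\end{abstract}

\section{Introduction}

The model result on moderate deviations in Poisson approximation concerns independent indicators. Let $W$ be their sum, $\la=\E W$, $\tilde p$ the largest success probability, and $Y$ a Poisson variable with mean $\la$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{model}
\left|\frac{\Pp(W\ge k)}{\Pp(Y\ge k)}-1\right|\le C\tilde p(1+x^2),\qquad x:=\frac{k-\la}{\sqrt\la},
\end{equation}
whenever $k\ge\la$ and $\tilde p(1+x^2)\le c$. This range is optimal for identically distributed indicators; see \cite{BHJ,CC92,BCC95,CFS}.

For dependent events, the Stein--Chen method \cite{Chen75,AGG89,BHJ} gives a general theory of the absolute error, but much less is known about the relative error. Chen, Fang and Shao \cite{CFS} extend \eqref{model} to locally dependent indicators. Their bound carries the square of the largest neighbourhood size, and it needs an estimate conditional on $\{W=w\}$, which they single out as the main difficulty in applications. Sequences of $m$-dependent variables are studied in \cite{CV19}. Liu and Xia \cite{LX} give bounds with explicit constants in much greater generality, allowing the Poisson law to be translated. Their Stein factors, however, have order $1/(k\Pp(Y\ge k))$, so the bounds grow like the reciprocal of the tail rather than like $1+x^2$. These works leave open what should replace the right side of \eqref{model} in general, and where the approximation ends. Two examples indicate what an answer must involve.

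\begin{exam}\label{ex1}
Add to $Y$ an independent variable $J$ that equals $j$ with probability $\nu$ and is $0$ otherwise. Then
\[
\frac{\Pp(Y+J\ge k)}{\Pp(Y\ge k)}-1=\nu\left(\frac{\Pp(Y\ge k-j)}{\Pp(Y\ge k)}-1\right).
\]
For large $j$ and $k$ this can be enormous, even if $J$ has almost no effect on the total variation distance or on any given number of moments.
\end{exam}

\begin{exam}\label{ex2}
Let $W$ count the triangles in the random graph $\mathbb G(n,p)$, where $np/\log n\to\infty$ and $p\le n^{-1/2-\epsilon}$. One clique supplies $j$ triangles with probability about $p^{(6j)^{2/3}/2}$. This decays more slowly than exponentially in $j$, so the generating function of $W$ is dominated by irrelevant configurations. Nevertheless, Proposition~\ref{pclique} shows that the tail of $W$ is asymptotic to that of $Y$ until $k-\la$ reaches either the order $n\sqrt p$ or the value
\[
\tfrac13\bigl(2n^3p^3\log(1/p)\bigr)^{3/4}(1+o(1)),
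\]
and that it ceases to be so there. The first obstruction comes from pairs of triangles with a common edge, and the second from a single large clique.
\end{exam}

In this paper we show that the mechanism of Example~\ref{ex1} is the only new one. We divide the events that occur into clusters and weight each possible cluster size by its effect on the Poisson tail. The resulting sum, together with a term like that in \eqref{model}, bounds the relative error. Under a negligibility condition, it also bounds the error from below.

Describing rare events by their clusters is the idea of Aldous's clumping heuristic \cite{Aldous}. From \cite{CFS} we take the comparison of monotone functions of $W$ and $Y$, and the resulting inequality for the largest tail ratio. The new step in the upper bound is to separate one cluster from the rest of the sum, inside Stein's identity, by the van den Berg--Kesten--Reimer inequality \cite{BK,Reimer}. Disjoint occurrence has long been used for exponential tail bounds \cite{Janson90,Warnke,BaronKahn}; here it yields ratio asymptotics. For subgraphs and arithmetic progressions, the competition between Poisson and localised behaviour is studied, mainly on the logarithmic scale, in \cite{HMS22,HMS24,GHN}. Ratio asymptotics for the lower tail of the triangle count are obtained in \cite{LPY}.

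Section~\ref{secMain} contains the main results and Section~\ref{secEx} four applications. The main results are proved in Section~\ref{secProof}, which begins with the Stein factors that we need.

\section{The main results}\label{secMain}

We work with sums of local statistics, as in \cite{FLS}. Let $\{\xi_\alpha\}$ be a finite family of independent random elements. For $i$ in a finite set $\mathcal I$, let $X_i$ be a function of $\{\xi_\alpha:\alpha\in V_i\}$, $V_i\neq\emptyset$, with values in $\mathbb Z_+=\{0,1,\dots\}$ and finite mean $\mu_i$. Put $W=\sum_iX_i$ and assume $\la:=\E W>0$. The first and second neighbourhoods and their largest means are
\[
A_i=\{l:V_l\cap V_i\ne\emptyset\},\quad B_i=\bigcup_{l\in A_i}A_l,\qquad
\delta=\max_i\sum_{l\in A_i}\mu_l,\quad \delta'=\max_i\sum_{l\in B_i}\mu_l.
\]
Call $i$ and $l$ adjacent if $l\in A_i$. A \emph{cluster} is a connected component $S$ of $\{i:X_i>0\}$, and its \emph{size} is $\sum_{i\in S}X_i$. Let $\nu_j$ be the expected number of clusters of size $j$, so that $\sum_jj\nu_j=\la$.

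Let $Y$ be Poisson with mean $\la$, and write $\pi_s=\Pp(Y=s)$, $F(s)=\Pp(Y\le s)$ and $\Fb(s)=\Pp(Y\ge s)$. For an integer $k\ge\la+1$, with $x=(k-\la)/\sqrt\la$, define
\[
q_k=\frac{\pi_{k-1}}{\Fb(k)},\qquad \tau_k=\la q_k=\E(Y-\la\mid Y\ge k),\qquad \kappa_k=q_k\tau_k,\qquad Q_k(j)=\frac{\Fb(k-j)}{\Fb(k)}.
\]
By Lemma~\ref{lstein}(i), $(1+x^2)/3\le\kappa_k\le(1+x)^2$. Our central quantity is
\begin{equation}\label{defL}
L_k=\sum_{j\ge2}\nu_j\Psi_k(j),\qquad \Psi_k(j)=(1\wedge jq_k)^2\Bigl(1+\frac j{\tau_k}\Bigr)Q_k(j).
\end{equation}
We measure the error in both tail probabilities and tail means:
\[
R_r=\frac{\Pp(W\ge r)}{\Pp(Y\ge r)},\qquad R'_r=\frac{\E[(W-\la)\one_{\{W\ge r\}}]}{\E[(Y-\la)\one_{\{Y\ge r\}}]},
\]
\[
\cE_k=\max_{r\le k}|R_r-1|\ \vee\max_{\la+1\le r\le k}|R'_r-1|,
\]
where $r$ ranges over integers.

\begin{thm}\label{thm1}
Let $k\ge\la+1$ be an integer and $\eps_k:=14L_k+8\delta\kappa_k$. If $\eps_k<1$, then
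\[
\left|\frac{\Pp(W\ge k)}{\Pp(Y\ge k)}-1\right|\le\cE_k\le\frac{\eps_k}{1-\eps_k}.
\]
\end{thm}

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that, for every integer $k\ge\la+1$,
\[
1\wedge L_k\le C(\cE_k+\delta'\kappa_k).
\]
\end{thm}

In limit statements, $W$ and $k$ depend on a parameter $n\to\infty$. The two theorems immediately give the following criterion.

\begin{cor}\label{cor1}
Suppose that $\delta'(1+x^2)\to0$. Then $\cE_k\to0$ if and only if $L_k\to0$.
\end{cor}

\begin{rem}
The hypothesis plays the role of Feller's negligibility condition, and $L_k\to0$ that of Lindeberg's condition. Up to absolute constants, $\Psi_k(j)$ is
\[
\frac{j^2(1+x^2)}\la\ \text{ for } j\le \frac1{q_k},\qquad
Q_k(j)\ \text{ for }\frac1{q_k}<j\le\tau_k,\qquad
\frac{j}{\tau_k\Fb(k)}\ \text{ for } j>\tau_k.
\]
Thus small clusters contribute a Stein--Chen type error multiplied by $1+x^2$. Larger ones act as in Example~\ref{ex1}, and the largest are charged for their effect on the tail mean. The numbers $\nu_j$ are unconditional, so no information about the system given $W$ is needed.
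\end{rem}

\begin{rem}
Tail means cannot be left out of Corollary~\ref{cor1}. Add to a $\mathrm{Bi}(k^3,k^{-3})$ variable an independent jump of size $k^2$ with probability $1/(k+1)!$. As $k\to\infty$, all $R_r$ with $r\le k$ tend to $1$ uniformly, but $L_k\not\to0$. Once such jumps are excluded by a moment condition, $L_k$ also determines the range for tail probabilities alone, up to a factor $1+o(1)$.
\end{rem}

\begin{cor}\label{cor2}
Suppose that $\la\ge1$, $x\to\infty$, $\delta'x^2\to0$, and each moment of $(W-\la)/\sqrt\la$ is bounded. If $L_k\to0$, then $R_r\to1$ uniformly in $r\le k$. Conversely, if $R_r\to1$ uniformly in $r\le\la+(1+\eta)(k-\la)$ for some fixed $\eta>0$, then $L_k\to0$.
\end{cor}

\begin{rem}
The sets $A_i,B_i$ satisfy the condition (LD2) used in \cite{LX}. Our proofs need the underlying independent variables, and we do not treat abstract (LD2) families or translated Poisson laws. Theorem~\ref{thm1} involves only $\delta$, so it applies when second neighbourhoods cover all of $\mathcal I$. Theorem~\ref{thm2} says nothing in that case, and in Sections~\ref{secBirth} and~\ref{secClique} we prove sharpness directly.
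\end{rem}

\section{Examples}\label{secEx}

It is convenient to use the tail of the size-biased cluster size,
\[
T(j)=\la^{-1}\sum_{s\ge j}s\nu_s .
\]
For indicators, this is the average, with weights $\mu_i/\la$, of the probability that the cluster of $i$ has size at least $j$ given $X_i=1$.

\subsection{Independent summands}

Here $\delta=\delta'=\max_i\mu_i$ and $\nu_j=\sum_i\Pp(X_i=j)$. For indicators $L_k=0$, and Theorem~\ref{thm1} gives \eqref{model} with explicit constants. In general, Corollary~\ref{cor1} reads as follows.

\begin{prop}
For an array of row-wise independent $\mathbb Z_+$-valued variables with $(1+x^2)\max_i\mu_i\to0$, we have $\cE_k\to0$ if and only if $\sum_i\E[\Psi_k(X_i)\one_{\{X_i\ge2\}}]\to0$.
\end{prop}

\subsection{Runs}

Let $\xi_1,\xi_2,\dots$ be independent Bernoulli$(p)$ variables and $X_i=\xi_i\cdots\xi_{i+m-1}$, $1\le i\le n$. For $2$-runs on a circle, \cite{CFS} bounds the relative error by $C(p+px^2+x^3/\sqrt n)$. We obtain the exact order for every run length.

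\begin{prop}
There are absolute constants $c,C>0$ such that, for all $m,n\ge2$ and $k\ge\la+1$ with $p(1+x^2)\le c$,
\[
c\,p(1+x^2)\le\cE_k\le C\,p(1+x^2).
\]
\end{prop}

\begin{proof}
For $p\le1/2$ we have $\delta'\le(4m-3)p^m\le5p^2$. Clusters are intervals, so $T(j)\le jp^{j-1}$ and $T(2)\ge p$. Write $q=q_k$. By Lemma~\ref{lstein}(i), $p(1+q)\le1/2$ if $c$ is small. Since $Q_k(j)\le(1+q)^j$, we have $\Psi_k(j)\le4j^2(1+j)q^2(1+q)^{j-2}$, and hence $L_k\le Cp\kappa_k$. Lemma~\ref{llower} gives $\Psi_k(j)\ge c'jq^2$ for $j\ge 2$, so $L_k\ge c'p\kappa_k$. Now apply Theorems~\ref{thm1} and~\ref{thm2}.
\end{proof}

\subsection{Birthday problem}\label{secBirth}

In the last two examples $T(j)$ behaves like $\exp(-aj^\gamma)$, with $\gamma\in(0,1)$ fixed and $a\asymp\log n$. We first record what they have in common. Assume $\la\ge1/2$ and $W\le n^{O(1)}$. Constants may now depend on the fixed parameters. Put
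\[
I(t)=(\la+t)\log(1+t/\la)-t,\qquad \Theta(t)=\max_{0<y\le t}\frac{I(t)-I(t-y)}{y^\gamma}.
\]
As $I'$ is increasing and concave with $I'(0)=0$, we have $tI'(t)\le2I(t)$ and, for $b\ge1$,
\begin{equation}\label{theta}
\frac{I(t)-I(t-y)}{y^\gamma}\le2\Bigl(\frac yt\Bigr)^{1-\gamma}\Theta(t),\qquad
b^{1-\gamma}\le\frac{\Theta(bt)}{\Theta(t)}\le b^{2-\gamma}.
\end{equation}
So there is a unique $t_*$ with $\Theta(t_*)=a$. This is the first deviation at which it pays to use one large cluster, and is the Poisson analogue of Nagaev's threshold for stretched exponential summands \cite{Nagaev}. From $I(t)t^{-\gamma}\le\Theta(t)\le t^{2-\gamma}/\la$ we get
\begin{equation}\label{tstar}
(a\la)^{1/(2-\gamma)}\le t_*\le C\bigl((a\la)^{1/(2-\gamma)}+a^{1/(1-\gamma)}\bigr).
\end{equation}
If $\la/a^{1/(1-\gamma)}\to\infty$, then $t_*=o(\la)$ and we may replace $I'(t)$ by $t/\la$, which gives
\begin{equation}\label{tasy}
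t_*\sim(2-\gamma)\bigl(a\la(2-2\gamma)^{\gamma-1}\bigr)^{1/(2-\gamma)}.
\end{equation}
For $1\le t:=k-\la\le2t_*$, Chernoff's bound and Stirling's formula give, uniformly in $j$,
\begin{equation}\label{logQ}
\log Q_k(j)=I(t)-I((t-j)_+)+O(\log n).
\end{equation}

\begin{lma}\label{lweib}
\emph{(i)} Let $1\le t=k-\la\le(1-\eta)t_*$ with $\eta>0$ fixed, and let $\delta+T(2)=O(\rho)$ with $\rho\le n^{-c}$. Suppose that, for some constant $j_0$, all fixed $h,\theta>0$ and large $n$,
\begin{equation}\label{hyp}
T(j)\le n^{-h}e^{-I(t)}+
\begin{cases}e^{-caj^\gamma},&j\ge j_0,\\ e^{-(1-o(1))aj^\gamma},&j\ge\theta t_*.\end{cases}
\end{equation}
Then $\sum_{j\ge j_1}j^2\nu_jQ_k(j)\to0$ for some constant $j_1$, and $\eps_k=O(\rho(1+x^2))+o(1)$.

\emph{(ii)} Let $k=\lfloor\la+(1+\eta)t_*\rfloor$ with $\eta>0$ small and fixed. There are a constant $\eta'>0$ and an integer $j\asymp t_*$ such that, for large $n$, $k-j\le\la+(1-\eta)t_*$ and $\log Q_k(j)\ge(1+\eta')aj^\gamma$.
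\end{lma}

\begin{proof}
(i) By convexity of $I$ and \eqref{theta}, $I(t)-I((t-j)_+)$ is at most $2\theta^{1-\gamma}aj^\gamma$ for $j\le\theta t_*$, and at most $(1-\eta)^{1-\gamma}aj^\gamma$ for all $j$. For small $\theta$, \eqref{logQ} and \eqref{hyp} therefore give
\[
T(j)Q_k(j)\le n^{O(1)}\bigl(n^{-h}+e^{-c'aj^\gamma}\bigr),\qquad j\ge j_0 .
\]
As $W\le n^{O(1)}$, the first claim follows by taking $h$ and $j_1$ large. Since $\Psi_k(j)\le2jQ_k(j)$, the sizes $j\ge j_1$ contribute $o(1)$ to $L_k$. The others contribute $O(\rho\kappa_k(1+q_k)^{j_1})$, which suffices if $q_k\le3$. If $q_k>3$, then $t\ge\tau_k-\sqrt\la\ge\la$, so \eqref{tstar} forces $\la$, $t$, $q_k$ and $\kappa_k$ to be at most $(\log n)^{O(1)}$. The contribution is then $o(1)$.

(ii) By \eqref{theta}, the maximum defining $\Theta(t)$ is attained at some $y\ge2^{-1/(1-\gamma)}t$, and $\Theta(t)\ge(1+\eta-o(1))^{1-\gamma}a$. Take $j=\lceil y\rceil$ and use \eqref{logQ} and $t_*\to\infty$.
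\end{proof}

Now throw $l$ balls independently and uniformly into $n$ boxes, and let $W$ be the number of pairs of balls sharing a box. Thus $\la=\binom l2/n$.

\begin{prop}\label{pbirth}
Let $\la\ge1$ and $l\le n^{4/5-\epsilon}$ with $\epsilon>0$ fixed. Define $t_*$ with $\gamma=\frac12$ and $a=\frac{\sqrt2}3\log(n^2/l)$. Fix $\eta>0$. If $1\le k-\la\le(1-\eta)t_*$, then $\cE_k\to0$. If $k-\la\ge(1+\eta)t_*$, then $\max_{r\le k}R_r\to\infty$.
\end{prop}

Here $t_*\sim\frac32(a\la)^{2/3}$ if $\la/\log^2n\to\infty$, and $t_*\sim\frac18(\log n/\log\log n)^2$ if $\la$ is bounded.

\begin{proof}
A cluster consists of the pairs in one box. Hence $\delta+T(2)=O(\rho)$ with $\rho=l/n$. If $m$ is the least integer with $\binom m2\ge j\ge2$, then
\[
T(j)\le\Bigl(\frac{el}{n(m-2)}\Bigr)^{m-2}.
\]
For $j\ge\theta t_*$ we have $m\sim\sqrt{2j}$ and $m\ge\la^{1/3}$, so $\log(nm/l)\ge\frac13\log(n^2/l)-O(1)$. This proves \eqref{hyp}. By \eqref{tstar}, $\rho t_*^2/\la\le l^{5/3}n^{-4/3+o(1)}\to0$. The first claim follows from Lemma~\ref{lweib}(i) and Theorem~\ref{thm1}, and it only needs $\la\ge1/2$.

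For the second, take $k$ and $j$ from Lemma~\ref{lweib}(ii), so that $m=\la^{1/3}n^{o(1)}$. The first box receives exactly $m$ balls with probability at least $\frac12(l/(nm))^m=e^{-(1+o(1))aj^\gamma}$. Given this, the number $W'$ of other pairs is the count for $l-m$ balls and $n-1$ boxes. Its mean is $\la'=\la(1+O(m/l))$ and its threshold is $(1+o(1))t_*$, so the first claim applies to $W'$ at level $k-j$. Since $k=o(l)$, replacing $\la$ by $\la'$ changes the Poisson probabilities of $0,\dots,k$ by factors $e^{o(m)}$. Hence $\Pp(W'\ge k-j)\ge e^{-o(aj^\gamma)}\Fb(k-j)$, and $R_k\ge Q_k(j)e^{-(1+o(1))aj^\gamma}\to\infty$.
\end{proof}

\subsection{Cliques in the Erd\H{o}s--R\'enyi random graph}\label{secClique}

Fix $d\ge3$ and let $W$ count the $d$-cliques in $\mathbb G(n,p)$. Then $\la=\binom ndp^{\binom d2}$. Put
\[
\rho_s=n^{d-s}p^{\binom d2-\binom s2},\qquad \rho=\sum_{s=2}^{d-1}\rho_s,\qquad \gamma=\frac2d,\qquad a=\tfrac12(d!)^{2/d}\log(1/p).
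\]

\begin{prop}\label{pclique}
Let $\la\ge1$ and $p\le n^{-2/(d+1)-\epsilon}$ with $\epsilon>0$ fixed. Let $k\ge\la+1$, and suppose that $(k-\la)/t_*$ is bounded away from $1$. Then $\max_{r\le k}|R_r-1|\to0$ if and only if $\rho x^2\to0$ and $k-\la<t_*$ for all large $n$.
\end{prop}

For $d=3$, this and \eqref{tasy} give the statement in Example~\ref{ex2}. We prove sufficiency here. Necessity uses the solution of Stein's equation and is proved at the end of Section~\ref{secProof}.

\begin{proof}[Proof of sufficiency]
We verify the hypotheses of Lemma~\ref{lweib}(i), assuming only $t\le(1-\eta)t_*$ and $\rho x^2=O(1)$. Put $\zeta=np^{(d+1)/2}\le n^{-c}$. Then
\[
\rho_s=(\zeta p^{s/2-1})^{d-s}\le\zeta p^{s/2-1},\qquad \delta=O(p\rho).
\]
Given that a fixed $d$-clique is present, the number of others sharing an edge with it has mean of order $\rho$. Its second moment is $O(\rho)$, because its mean stays bounded when we condition on one more $d$-clique. Thus $T(2)\asymp\rho$.

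We have $I(t)\le x^2=O(\zeta^{-(d-2)})$. By \eqref{tstar} and $\la\le(\zeta/p)^d$, we also have $I(t)\le at_*^\gamma\le(\zeta/p)^{d/(d-1)}n^{o(1)}$. Multiplying suitable powers gives $I(t)^{1-1/d+1/(d-2)}\le n^{o(1)}/p$. The exponent exceeds $1$, so $M_0:=C_0(1+I(t))$ satisfies $M_0p\le n^{-c}$ for any constant $C_0$ and large $n$.

Condition on one $d$-clique being present, and grow a graph $H$ from it using tests of two kinds, each performed at most once and in a prescribed order.
\begin{itemize}
\item For two vertices of $H$ not joined in $H$, test whether their edge is present.
\item For an $s$-clique of $H$, $2\le s<d$, and $d-s$ vertices outside $H$, test whether together they form a $d$-clique.
\end{itemize}
After a success, add the edges found to $H$. When no test remains, $H$ contains the whole cluster. The history is always the presence of $H$ together with a decreasing event. By Harris's inequality, a test therefore succeeds with conditional probability at most $p$ or $p^{\binom d2-\binom s2}$, respectively.

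By the Kruskal--Katona theorem, a graph with $M$ edges has at most $(2M)^{s/2}/s!$ cliques of order $s$. Before the $N$th success, $H$ has $O(N)$ edges. So, for $N\le M_0$, the conditional success probabilities up to that time have sum at most
\[
C\Bigl(N^2p+\sum_sN^{s/2}\rho_s\Bigr)\le Nn^{-c'} .
\]
If adapted indicators have conditional means with sum at most $\sigma<N$, the usual exponential supermartingale bounds the probability of $N$ successes by $(e\sigma/N)^N$. Each success adds at most $\binom d2$ edges, so
\begin{equation}\label{edges}
\Pp(\text{the cluster covers at least $M$ edges})\le n^{-c''(M\wedge M_0)},\qquad M\ge d^2.
\end{equation}
Take $C_0\ge d^2$ so large that $n^{-c''M_0}\le n^{-h}e^{-I(t)}$. A cluster of size $j$ covers at least $\frac12(d!j)^{\gamma}$ edges, which gives the first case of \eqref{hyp}.

For the second case, \eqref{edges} allows us to assume that the cluster covers at most $M=Cj^\gamma$ edges, for a suitable constant $C$. Fix a small $\beta>0$. In the graph of these edges, at most $2M(\beta\sqrt M)^{d-2}=O(\beta j)$ of the $d$-cliques contain a vertex of degree at most $\beta\sqrt M$. There are at most $v=2\sqrt M/\beta$ other vertices. If the cluster has size at least $j$, they span at least $(1-O(\beta))j$ of the $d$-cliques, and hence at least $M'=(1-O(\beta))\frac12(d!j)^\gamma$ edges. The conditional probability that such a vertex set exists is at most
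\[
n^v2^{v^2}p^{M'-\binom d2}=\exp\bigl(-(1-O(\beta)-o(1))aj^\gamma\bigr),
\]
uniformly in $j\ge\theta t_*$. As $\beta$ is arbitrary, \eqref{hyp} holds. Lemma~\ref{lweib}(i) and Theorem~\ref{thm1} finish the proof.
\end{proof}

\section{The proofs of the main results}\label{secProof}

We use two standard facts about the Poisson law. First, $\Fb$ is log-concave on $\mathbb Z$. Hence $q_k$ and $Q_k(j)$ are non-decreasing in $k$, $Q_k(i+j)\le Q_k(i)Q_k(j)$, and $Q_k(j)\le(1+q_k)^j$. Second, for integers $s$,
\begin{equation}\label{median}
\Fb(s)\ge\tfrac12\ \ (s\le\la),\qquad F(s)\ge\tfrac12\ \ (s\ge\la),\qquad \Fb(s)\ge\tfrac14(1\wedge\la)\ \ (s<\la+1).
\end{equation}
If $\psi\ge0$ is non-decreasing on $\mathbb Z_+$ and constant on $[k,\infty)$, it is a non-negative combination of the functions $\one_{[s,\infty)}$, $s\le k$. So, as in \cite{CFS},
\begin{equation}\label{compare}
|\E\psi(W)-\E\psi(Y)|\le\max_{s\le k}|R_s-1|\cdot\E\psi(Y).
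\end{equation}

Fix an integer $r\ge\la+1$. We write $t=r-\la$ and $\Fb=\Fb(r)$, and omit the subscript $r$ from $q,\tau,\kappa,Q,\Psi$. Let $\Delta\psi(w)=\psi(w+1)-\psi(w)$ and $\cA\psi(w)=w\psi(w)-\la\psi(w+1)$. For $w\ge1$ put
\[
u(w)=\frac{F(w-1)}{\la\pi_{w-1}}=\int_0^\infty(1+y)^{w-1}e^{-\la y}dy,\qquad
v(w)=\frac{\Fb(w)}{\la\pi_{w-1}}=\int_0^1(1-y)^{w-1}e^{\la y}dy .
\]
Then $\cA u=-1$ and $\cA v=1$. Define four functions, all zero at $0$, by
\[
\begin{array}{c|cccc}
 &g(w)&G(w)&\Gamma(w)&D(w)\\ \hline
1\le w<r&\Fb u(w)&\Fb u(w)&\Fb u(w)&\Fb\Delta u(w)\\
w\ge r&F(r-1)v(w)&1/\tau-\Fb v(w)&1/\tau&1/\la
\end{array}
\]
Since $g(r)=G(r)=\Fb u(r)=F(r-1)/\tau$, we have, for $w\ge0$,
\[
\cA g(w)=\one_{\{w\ge r\}}-\Fb,\qquad \cA G(w)=\tau^{-1}(w-\la)\one_{\{w\ge r\}}-\Fb .
\]
Consequently
\begin{equation}\label{stein}
\E\cA g(W)=\Fb\,(R_r-1),\qquad \E\cA G(W)=\Fb\,(R'_r-1).
\end{equation}
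The function $-g$ is the solution studied in \cite{CFS,LX}. We use the monotone majorants $\Gamma$ and $D$ in place of supremum norms. They are combined in
\[
\varphi(w,j)=\Gamma(w+j)\wedge\sum_{l=1}^{j-1}D(w+l),\qquad w\ge0,\ j\ge1 .
\]

\begin{lma}\label{lstein}
\begin{itemize}
\item[\emph{(i)}] $t\vee\sqrt{\la/2}\le\tau\le t+\sqrt\la$. In particular $\tau\ge1$, $\kappa\ge\frac12$, $1/\tau\le2q$, $1/\la\le2q^2$ and $1+q\le3\kappa$.
\item[\emph{(ii)}] $\Gamma$ and $D$ are non-decreasing, and on $[1,\infty)$,
\begin{gather*}
0\le g\le\Gamma,\qquad |\Delta g|\le D\le\Delta g+2\la^{-1}\one_{[r,\infty)},\\
\Gamma/2\le G\le\Gamma,\qquad 0\le\Delta G\le D\wedge2qG.
\end{gather*}
\item[\emph{(iii)}] For $j\ge1$, $\E\Gamma(Y+j)/\Fb$ lies between $\frac12$ and $1$ times $(Q(j)-1)/j+Q(j)/\tau$. Also $\E D(Y+1)\le6.5\,q^2\Fb$.
\item[\emph{(iv)}] For $j\ge1$ and $k\ge r$, we have $j\,\E\varphi(Y,j)\le5\Fb\,\Psi_k(j)$ and $jq\wedge(jq)^2\le\Psi(j)$.
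\end{itemize}
\end{lma}

\begin{proof}
(i) Let $Z$ have the law of $Y-r$ given $Y\ge r$, with mean $z=\tau-t\ge0$. The identity $\E[(Y-\la)\psi(Y)]=\la\E\Delta\psi(Y)$, with $\psi(w)=(w-\la)\one_{\{w\ge r\}}$, gives $\E Z^2=\la-tz$. Thus $z\le\sqrt\la$. Log-concavity gives $\Pp(Z\ge i+j)\le\Pp(Z\ge i)\Pp(Z\ge j)$. Summing over $i,j\ge1$ yields $\E Z^2\le2z^2+z$. Hence $\la\le2z^2+(1+t)z\le2\tau^2$.

(ii) By the integral formulas, $\Delta u$ and $\Delta u/u$ are positive and non-decreasing, while $-\Delta v$ is positive and non-increasing. The equations for $u$ and $v$ give
\[
\la\Fb\Delta u(r)=tF(r-1)/\tau+\Fb\le1,\qquad -\la\Delta v(r)=1-t/\tau\le1 .
\]
Also $G(r)\ge1/(2\tau)$ by \eqref{median}, so $1/\la\le2qG(r)$. All the assertions follow.

(iii) Since $\E\cA g(Y+j)=j\,\E g(Y+j)$, we have
\begin{equation}\label{exact}
\E g(Y+j)=\Fb\,(Q(j)-1)/j .
\end{equation}
The function $\Gamma$ lies between the maximum and the sum of $g$ and $\tau^{-1}\one_{[r,\infty)}$, which proves the first claim. By (ii), \eqref{exact} and $Q(2)\le(1+q)^2$, we get $\E D(Y+1)\le\Fb\,(q^2/2+2(1+q)/\la)\le6.5\,q^2\Fb$.

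(iv) If $jq\le1$, then (ii), \eqref{exact} and $Q(j)\le e^{jq}$ give
\[
j\,\E\varphi(Y,j)/\Fb\le Q(j)-1-jq+2j^2Q(j)/\la\le5(jq)^2Q(j)\le5\Psi_k(j),
\]
and the second claim is clear. Let $jq>1$. By \eqref{exact}, monotonicity of $\Gamma$ and (iii),
\[
jq\le j\,\E\Gamma(Y+j)/\Fb\le Q(j)(1+j/\tau)=\Psi(j).
\]
It remains to show that $\Psi(j)\le5\Psi_k(j)$. This is clear if $j\le\tau$. Otherwise $j\ge2$ and $s:=k\wedge(\lfloor\la\rfloor+j)\ge r$. As $\Fb(s-j)\ge\frac12$,
\[
\frac{jQ(j)}\tau\le\frac j{\la\pi_{r-1}}\le\frac j{\la\pi_{s-1}}\le\frac{2jQ_s(j)}{\tau_s}.
\]
If $s=k$, the last term is at most $2\Psi_k(j)$. If $s<k$, then $\tau_s>j-1\ge j/2$, and it is at most $4\Psi_k(j)$. Finally $Q(j)\le\Psi_k(j)$.
\end{proof}

\begin{lma}\label{llower}
There are absolute constants $c_0,c>0$ with the following property. If $V$ is $\mathbb Z_+$-valued and $|\Pp(V\ge s)/\Fb(s)-1|\le c_0$ for all $s\le r$, then
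\[
\E[G(V+j)-G(V+1)]\ge c\,q^2(j\wedge\tau)\Fb,\qquad j\ge2 .
\]
Moreover, $\Psi(j)\ge c\,jq^2(j\wedge\tau)$ and $Q(j)\ge c\,q^2(j\wedge\tau)^2$ for $j\ge2$.
\end{lma}

\begin{proof}
Let $1\le l\le1+\tau/8$. Since $\tau\le2r$ and $r\ge2$, we have $l<r$. Now
\[
\Delta G(w+l)\ge\psi(w):=\Fb\Delta u(w+1)\one_{\{w<r-l\}} .
\]
The function $\psi$ is the difference of $\Fb\Delta u(1+(w\wedge(r-l)))$ and $\Fb\Delta u(1+r-l)\one_{\{w\ge r-l\}}$. Both are non-decreasing and at most $D(w+1)$. So $\E\psi(V)\ge\E\psi(Y)-13c_0q^2\Fb$, by \eqref{compare} applied to $V$ and Lemma~\ref{lstein}(iii). From $\la^2\pi_{w-1}\Delta u(w)=\E(w-Y)_+$ we obtain
\[
\E\psi(Y)=\frac{\Fb}{\la^2}\,\E\binom{(r-l+1-Y)_+}2 .
\]
With probability bounded below by an absolute constant, $Y\le(\la-\sqrt\la)_+$. On this event $r-Y\ge2\vee(\tau/2)$, so the integer $r-l+1-Y$ is at least $2\vee(3\tau/8)$. Hence $\E\Delta G(V+l)\ge c'q^2\Fb$ if $c_0$ is small. At least $(j\wedge\tau)/8$ such values of $l$ are less than $j$, which proves the first claim. For the others take $V=Y$, note that $G(w+j)-G(w+1)\le\varphi(w,j)\le\Gamma(w+j)$, and use Lemma~\ref{lstein}(iii) and (iv).
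\end{proof}

Let $K_i$ be the size of the cluster containing $i$, with $K_i=0$ if $X_i=0$, and put $U_i=W-K_i$. The next lemma replaces $U_i$ by an independent copy of $W$.

\begin{lma}\label{ldec}
Let $\psi(w,j)\ge0$ be bounded and non-decreasing in each variable, and let $\Phi(j)=\E\psi(W,j)$. Then, for every $i$,
\[
\E[X_i\psi(U_i,K_i)]\le e\,\E[X_i\Phi(K_i)].
\]
\end{lma}

\begin{proof}
Reimer's inequality \cite{Reimer} concerns two arbitrary events in a finite product probability space. It states that the probability that they are forced by the values of two disjoint sets of coordinates is at most the product of their probabilities. We claim that, for $b,j\ge1$ and $s\ge0$,
\begin{equation}\label{bkr}
\Pp(X_i\ge b,\ K_i\ge j,\ U_i\ge s)\le\Pp(X_i\ge b,\ K_i\ge j)\,\Pp(W\ge s).
\end{equation}
On the event on the left, the coordinates used by the cluster of $i$ force $\{X_i\ge b,K_i\ge j\}$. Those used by the other clusters force $\{W\ge s\}$. These two sets are disjoint, so \eqref{bkr} holds when the $\xi_\alpha$ take finitely many values. In general, each $X_l$ agrees, outside an event of arbitrarily small probability, with a function of finite discretisations of $\{\xi_\alpha:\alpha\in V_l\}$. As \eqref{bkr} concerns only the joint law of the $X_l$, it passes to the limit.

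Summing over $b$, we get $\E[X_i\one_{\{K_i\ge j\}}f(U_i)]\le\E[X_i\one_{\{K_i\ge j\}}]\,\E f(W)$ for every non-decreasing $f\ge0$. For $y>0$, the set $J_y=\{j:y/e<\Phi(j)\le y\}$ is an interval. If it is not empty, take $j=\min J_y$ and $f=\sup_{j'\in J_y}\psi(\cdot,j')$, so that $\E f(W)\le y$. This gives
\[
\E[X_i\psi(U_i,K_i)\one_{\{K_i\in J_y\}}]\le y\,\E[X_i\one_{\{e\Phi(K_i)>y\}}].
\]
Now integrate with respect to $dy/y$. Each $j$ with $\Phi(j)>0$ belongs to $J_y$ for a set of $y$ of measure $1$. Values with $\Phi(j)=0$ contribute nothing, as we see by taking $f=\psi(\cdot,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $Z_i=\sum_{l\in A_i}X_l$ and $W_i=W-Z_i$. As $W_i$ is independent of $X_i$, every bounded $\psi$ satisfies
\begin{equation}\label{split}
\E\cA\psi(W)=\sum_i\E X_i[\psi(W)-\psi(W_i+1)]-\sum_i\mu_i\E[\psi(W+1)-\psi(W_i+1)]=:e_1-e_2 .
\end{equation}
First let $\la+1\le r\le k$ and $\psi\in\{g,G\}$. If $X_i>0$, then $1\le Z_i\le K_i$, so both $W$ and $W_i+1$ lie in $[U_i+1,U_i+K_i]$. By Lemma~\ref{lstein}(ii), $|\psi(W)-\psi(W_i+1)|\le\varphi(U_i,K_i)$. Lemma~\ref{ldec}, \eqref{compare} and Lemma~\ref{lstein}(iv) now give
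\begin{equation}\label{e1}
|e_1|\le e(1+\cE_k)\sum_{j\ge2}j\nu_j\,\E\varphi(Y,j)\le14(1+\cE_k)L_k\Fb .
\end{equation}
Next, $\sum_i\mu_iZ_i\le\delta W$, so $|e_2|\le\delta\,\E[WD(W)]$. Write $wD(w)=(w\wedge r)D(w)+(w-r)_+/\la$. We apply \eqref{compare} to the first term and use $\E(W-r)_+\le R'_r\tau\Fb$ for the second. Thus
\begin{equation}\label{e2}
|e_2|\le\delta(1+\cE_k)\bigl(\la\E D(Y+1)+q\Fb\bigr)\le8(1+\cE_k)\delta\kappa_k\Fb .
\end{equation}
By \eqref{stein}, both $|R_r-1|$ and $|R_r'-1|$ are at most $(1+\cE_k)\eps_k$.

For $1\le r<\la+1$, the same formula defines a non-negative solution $g$. By \cite[Lemma~1.1.1]{BHJ}, $g\le1\wedge\la^{-1/2}$ and $|\Delta g|\le1\wedge\la^{-1}$ on $[1,\infty)$. From \eqref{split} and \eqref{median},
\begin{align}
|R_r-1|&\le4\sum_{j\ge2}j\nu_j\min\Bigl\{\frac j\la,\frac1{\la\wedge\sqrt\la}\Bigr\}+4\delta\label{centre}\\
&\le8\sum_{j\ge2}\nu_j\bigl((jq_k)^2\wedge jq_k\bigr)+8\delta\kappa_k\le\eps_k ,\nonumber
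\end{align}
using Lemma~\ref{lstein}(i) and (iv) at level $k$. Hence $\cE_k\le(1+\cE_k)\eps_k$. As $\cE_k$ is finite, the theorem follows.
\end{proof}

For the converse, we need to know that deleting a few summands does not destroy the tail.

\begin{lma}\label{ldel}
Suppose that $\eps_k\le1/4$. Let $W^-$ be obtained from $W$ by deleting summands of total mean $m\le1/(20q_k)$, and put $b=\lfloor5(1+q_k)m\rfloor$. Then $\Pp(W^-+b\ge s)\ge\Fb(s)/3$ for all $s\le k$.
\end{lma}

\begin{proof}
Let $N$ be a sum of new independent indicators, each of mean at most $\delta$, with $\E N=m$. Passing from $W$ to $W^*=W^-+N$ preserves $\la$ and does not increase $\delta$. Nor does it increase $\sum_jj\nu_jf(j)=\sum_i\E X_if(K_i)$ for any non-decreasing $f$ with $f(1)=0$. Clusters enter \eqref{e1} and \eqref{centre} only through such sums. So the preceding proof applies to $W^*$ with the same $\eps_k$, and
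\[
\tfrac23\Fb(s)\le\Pp(W^*\ge s)\le\tfrac43\Fb(s),\qquad s\le k .
\]
In particular $\Pp(W^-\ge s-i)\le\frac43(1+q_k)^i\Fb(s)$ for $i\ge0$. Therefore
\[
\frac{\Pp(W^*\ge s,\ N>b)}{\Fb(s)}\le\frac43\cdot\frac{\E[N(1+q_k)^N]}{b+1}\le\frac43\cdot\frac{(1+q_k)me^{q_km}}{b+1}\le\frac13 .
\]
Subtracting this from the lower bound $2/3$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\omega=\cE_k+\delta'\kappa_k$. We may assume that $\omega$ is less than a small absolute constant, which is chosen last. We prove that $L_r\le C_1\omega$ by induction on $r=\lceil\la\rceil+1,\dots,k$. After the first step we may thus assume $\eps_{r-1}\le1/4$.

For $S\subset\mathcal I$, let $B_S=\bigcup_{i\in S}B_i$, $N_S=\sum_{l\in B_S}X_l$ and $W^S=W-N_S$. Let $P(S,j)$ be the probability that $S$ is a cluster of size $j$. This event is determined by the $X_l$ with $l\in\bigcup_{i\in S}A_i$, so it is independent of $W^S$. On it, $W\ge W^S+j$. Since $G$ is non-decreasing, \eqref{stein} gives
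\begin{equation}\label{low}
\omega\Fb\ge\sum_{S,j}P(S,j)\,d(S,j),\qquad d(S,j):=j\,\E[G(W^S+j)-G(W+1)].
\end{equation}
Only pairs with $|S|\le j$ contribute. For these, and for every $l$,
\begin{equation}\label{two}
\E N_S\le\delta'j,\qquad\quad\sum_{S,j:\ l\in B_S}P(S,j)\le\sum_{i\in B_l}\Pp(X_i>0)\le\delta'.
\end{equation}
Let $\Lambda>e$ be a large absolute constant. Call $j\ge2$ \emph{heavy} if $Q(j)>\Lambda$, and \emph{light} otherwise.

\emph{Heavy sizes.} Here $jq>1$, so $\Psi(j)=Q(j)(1+j/\tau)$. We claim that
\begin{equation}\label{heavy}
j\,\E G(W^S+j)\ge c\,\Psi(j)\Fb,
\end{equation}
with $c$ independent of $\Lambda$. Suppose first that $j\ge r$ or $j>4\tau$. Then $\Pp(W^S+j\ge r)\ge1/4$. This is trivial if $j\ge r$. If $j>4\tau$, the event holds whenever $W\ge\lfloor\la\rfloor$ and $N_S\le j/2$, which has probability at least $(1-\omega)/2-2\delta'$. Hence $\E G(W^S+j)\ge1/(8\tau)$. On the other hand $j\ge\tau/2$, so $\Psi(j)\Fb\le3j/\tau$, and \eqref{heavy} follows.

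Now suppose that $j<r$ and $j\le4\tau$. This case does not arise at the first step of the induction. Indeed, there $r=2$ if $\la\le1$, while if $\la>1$ then $\Fb$ is bounded below and no size is heavy once $\Lambda$ is large. We may therefore apply Lemma~\ref{ldel} at level $r-1$, with $m=\E N_S$, since $qm\le4\delta'\kappa\le1/20$. The resulting integer $b$ is $0$ if $q\ge1$, and always satisfies $qb\le1/2$. By Lemma~\ref{lstein}(ii),
\[
\E G(W^S+j)\ge(1+2q)^{-b}\,\E G(W^S+b+j)\ge\frac{\E\Gamma(W^S+b+j)}{2e}\ge\frac{\E\Gamma(Y+j)}{6e}.
\]
Lemma~\ref{lstein}(iii) now gives \eqref{heavy}.

By \eqref{compare} and Lemma~\ref{lstein}, $\E G(W+1)\le8q\Fb$. By Lemma~\ref{llower}, $q(j\wedge\tau)\le C\sqrt{Q(j)}$, so $jq\le C\Lambda^{-1/2}\Psi(j)$. We now fix $\Lambda$ so large that
\begin{equation}\label{dheavy}
d(S,j)\ge c\,\Psi(j)\Fb\qquad\text{for heavy }j .
\end{equation}
From here on, constants may depend on $\Lambda$.

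\emph{Light sizes and size one.} Put $j'=\lfloor j/2\rfloor+1$. For light $j$, the definition of $\Psi$ and $\kappa\ge\frac12$ give $\Psi(j)\le8\Lambda jq^2(j\wedge\tau)$. So Lemma~\ref{llower} with $V=W$ yields
\begin{equation}\label{gain}
j\,\E[G(W+j')-G(W+1)]\ge c\,\Psi(j)\Fb .
\end{equation}
For $j=1$ the left side is zero. In either case, $G(W+j')-G(W^S+j)$ can be positive only if $N_S\ge j/2$. By Lemma~\ref{lstein}(ii), it is at most $(1\wedge2qN_S)G(W+j)$. Hence
\begin{equation}\label{loss}
j\,\E[G(W+j')-G(W^S+j)]\le2(1\wedge jq)\sum_{l\in B_S}\E[X_l\Gamma(W+j)].
\end{equation}
Since $Q(s)-1\le sqQ(s)$ and $Q$ is submultiplicative, Lemma~\ref{lstein}(i) and (iii) give, for $s\ge1$,
\[
\frac{\E\Gamma(Y+s+j)}{Q(j)\Fb}\le Q(s)\Bigl(\bigl(q\wedge s^{-1}\bigr)+\tau^{-1}\Bigr)\le9q+\one_{\{s\ge2\}}\frac{\Psi(s)}s .
\]
For the last inequality, consider separately $s=1$, $sq\le1$ and $sq>1$. Put $\gamma_l=\E[X_l\one_{\{K_l\ge2\}}\Psi(K_l)/K_l]$, so that $\sum_l\gamma_l=L_r$. Lemma~\ref{ldec} and \eqref{compare} show that \eqref{loss} is at most
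\[
Cw_j\Fb\sum_{l\in B_S}(q\mu_l+\gamma_l),\qquad w_j:=(1\wedge jq)Q(j).
\]
We have $w_1\le2q$, while $w_j\le\Lambda(1\wedge jq)$ for light $j$. Multiply by $P(S,j)$ and sum over $S$ and these $j$. By \eqref{two} and Lemma~\ref{lstein}(iv), the total is at most
\begin{equation}\label{total}
C\delta'\Fb\,\bigl(\la q^2+L_r+(1+q)L_r\bigr)\le C'\omega(1+L_r)\Fb .
\end{equation}
Inserting \eqref{dheavy}, \eqref{gain} and \eqref{total} in \eqref{low}, we obtain $\omega\ge cL_r-C'\omega(1+L_r)$. The constants $c$ and $C'$ do not depend on $C_1$. For small $\omega$ this gives $L_r\le C_1\omega$ with $C_1=2(1+C')/c$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The first claim follows from Theorem~\ref{thm1}. For the second, by Theorem~\ref{thm2} it suffices to show that $R'_r\to1$ uniformly in $\la+1\le r\le k$. Put $t=k-\la$ and $k'=\lfloor\la+(1+\eta)t\rfloor$. We have
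\[
\E[(W-\la)\one_{\{W\ge r\}}]=(r-\la)\Pp(W\ge r)+\sum_{s=r+1}^{k'}\Pp(W\ge s)+\E(W-k')_+ .
\]
The same holds for $Y$, where the left side is $\la\pi_{r-1}\ge\la\pi_{k-1}\ge t\Fb(k)$. All terms but the last are asymptotically equal for $W$ and $Y$. For each fixed $h>1$, H\"older's inequality bounds the last term, for either variable, by $O(\sqrt\la\,\Fb(k')^{1-1/h})$. With $I$ as in Section~\ref{secBirth}, Chernoff's bound and convexity give $\Fb(k')\le e^{-(1+\eta/2)I(t)}$ for large $n$. Stirling's formula and $t^2\le2kI(t)$ give
\[
\Fb(k)=k\pi_k/\tau_k\ge c\,e^{-I(t)}/(1+\sqrt{I(t)}).
\]
For large $h$, the last terms are therefore $O(\sqrt\la\,\Fb(k))=o(t\Fb(k))$.
\end{proof}

\begin{proof}[Proof of necessity in Proposition~\ref{pclique}]
Suppose that $\max_{r\le k}|R_r-1|\to0$. We first show that
\begin{equation}\label{var}
\rho\,(x^2\wedge t_*^2/\la)\to0 .
\end{equation}
If not, pass to a subsequence and lower $k$ so that $k-\la\le t_*/2$ and $\rho x^2\to\theta$, for a small constant $\theta>0$. The hypotheses of Lemma~\ref{lweib}(i) were verified in this situation, so $\eps_k\le1/4$ for large $n$. As $x^2$ grows polynomially, the proof of that lemma also shows that $q_k\le3$.

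Use \eqref{split} with $r=k$ and $\psi=g$. By Lemma~\ref{lstein}(ii), on $\{X_i=1\}$,
\[
g(W)-g(W_i+1)\ge\one_{\{Z_i\ge2\}}D(W_i+1)-2\la^{-1}(K_i-1)\one_{\{U_i+K_i\ge k\}} .
\]
Both $X_i\one_{\{Z_i\ge2\}}$ and $D(W_i+1)$ are increasing functions of the graph, so they are positively correlated by Harris's inequality. Lemma~\ref{ldel} applies to $W_i$ with $b=0$. Together with Lemma~\ref{llower}, it gives $\E D(W_i+1)\ge\frac13\E D(Y+1)\ge cq^2\Fb$. We bound the negative term by Lemma~\ref{ldec} and $e_2$ by \eqref{e2}, and obtain
\[
R_k-1\ge c\,\kappa T(2)-C\la^{-1}\sum_{j\ge2}j^2\nu_jQ(j)-C\delta\kappa .
\]
The first term is bounded away from $0$, because $T(2)\asymp\rho$. The second tends to $0$ by Lemma~\ref{lweib}(i) and $q\le3$, and so does the third, because $\delta=O(p\rho)$. This contradiction proves \eqref{var}.

It remains to exclude $k-\la\ge(1+\eta)t_*$ along a subsequence. In that case lower $k$ and choose $j,\eta'$ as in Lemma~\ref{lweib}(ii). By \eqref{var}, $\eps_{k_1}\to0$ for $k_1=\lfloor\la+(1-\eta)t_*\rfloor\ge k-j$. Fix a smallest vertex set with at least $(1+\eta'/2)j$ subsets of size $d$. It spans a complete graph with probability at least $\exp(-(1+\eta'/2+o(1))aj^\gamma)$. Let $W^-$ count the $d$-cliques with no edge inside this set, so that $W^-$ is independent of that event. The deleted summands have total mean $m=O(\delta t_*)$. Since $\delta\kappa_{k_1}\to0$, Lemma~\ref{ldel} applies at level $k_1$ with $b=o(j)$. Therefore
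\[
R_k\ge\tfrac13Q_k(j)\exp\bigl(-(1+\eta'/2+o(1))aj^\gamma\bigr)\to\infty,
\]
a contradiction. Hence $k-\la<t_*$ for large $n$, and \eqref{var} gives $\rho x^2\to0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aldous} D. Aldous (1989). \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer.
\bibitem{AGG89} R. Arratia, L. Goldstein and L. Gordon (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.
\bibitem{BCC95} A. D. Barbour, L. H. Y. Chen and K. P. Choi (1995). Poisson approximation for unbounded functions, I: Independent summands. \emph{Statist. Sinica} 5, 749--766.
\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson (1992). \emph{Poisson Approximation}. Oxford University Press.
\bibitem{BaronKahn} J. D. Baron and J. Kahn. A natural extension of the BK inequality. arXiv:1905.02883.
\bibitem{BK} J. van den Berg and H. Kesten (1985). Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22, 556--569.
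\bibitem{CV19} V. \v{C}ekanavi\v{c}ius and P. Vellaisamy. On large deviations for sums of discrete $m$-dependent random variables. arXiv:1901.03348.
\bibitem{Chen75} L. H. Y. Chen (1975). Poisson approximation for dependent trials. \emph{Ann. Probab.} 3, 534--545.
\bibitem{CC92} L. H. Y. Chen and K. P. Choi (1992). Some asymptotic and large deviation results in Poisson approximation. \emph{Ann. Probab.} 20, 1867--1876.
\bibitem{CFS} L. H. Y. Chen, X. Fang and Q.-M. Shao (2013). Moderate deviations in Poisson approximation: a first attempt. \emph{Statist. Sinica} 23; arXiv:1207.1605.
\bibitem{FLS} X. Fang, L. Luo and Q.-M. Shao (2020). A refined Cram\'er-type moderate deviation for sums of local statistics. \emph{Bernoulli} 26, 2319--2352.
\bibitem{GHN} S. Ganguly, E. Hiesmayr and K. Nam (2024). Upper tail behavior of the number of triangles in random graphs with constant average degree. \emph{Combinatorica} 44.
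\bibitem{HMS22} M. Harel, F. Mousset and W. Samotij (2022). Upper tails via high moments and entropic stability. \emph{Duke Math. J.} 171.
\bibitem{HMS24} M. Harel, F. Mousset and W. Samotij. Upper tails for arithmetic progressions revisited. arXiv:2409.08383.
\bibitem{Janson90} S. Janson (1990). Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1, 221--229.
\bibitem{LPY} J. Lintott, W. Perkins and C. Yap. Local large deviations for triangles in sparse random graphs. arXiv:2609.21890.
\bibitem{LX} Q. Liu and A. Xia. On moderate deviations in Poisson approximation. arXiv:1906.10016.
\bibitem{Nagaev} A. V. Nagaev (1969). Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I. \emph{Theory Probab. Appl.} 14, 51--64.
\bibitem{Reimer} D. Reimer (2000). Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9, 27--32.
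\bibitem{Warnke} L. Warnke. On the missing log in upper tail estimates. arXiv:1612.08561.
\end{thebibliography}

\end{document}
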